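\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}

\begin{document}

\title{\textbf{Nosal's theorem for any number of eigenvalues}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with $m$ edges, and let $s_k^+(G)$ be the sum of the squares of its $k$ largest positive eigenvalues. If $s_k^+(G)>m$, then $G$ has a triangle, as shown by Nosal for $k=1$ and by Lin, Ning, and Wu for $k=2$. We extend these theorems to every $k$: the inequality $s_k^+(G)>m$ forces an odd cycle of length at most
\[
4\lceil k/2\rceil-1,
\]
and this length is best possible for all $k$.

More generally, we prove that
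\[
s_k^+(G)>2\left(1-\frac1r\right)m
\]
forces a subgraph of order at most $r\binom{k+1}{2}+1$ that is not $r$-colorable. Thus the Bollob\'as--Nikiforov inequality holds for any number of eigenvalues, once the forbidden clique is replaced by finitely many $(r+1)$-chromatic graphs. We also show that the best constant $c$ such that $s_k^+(G)\le cm$ for all $K_{r+1}$-free graphs is determined by the blow-ups of finitely many graphs. Hence it is algebraic and computable.\medskip

\textbf{Keywords:} \textit{Nosal's theorem; Bollob\'as--Nikiforov inequality; square energy; odd girth; symmetrization.}
\end{abstract}

\section{Introduction}

A theorem of Nosal \cite{Nos70} guarantees a triangle in every graph with $m$ edges whose spectral radius exceeds $\sqrt m$. Here we ask what is guaranteed when the value $m$ is exceeded by the squares of several eigenvalues together.

Write $\lambda_1^+\ge\lambda_2^+\ge\cdots$ for the positive adjacency eigenvalues of a graph $G$, and $\lambda_1^-\ge\lambda_2^-\ge\cdots$ for the absolute values of its negative ones. Continue both sequences by zeros, and set
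\[
s_k^{\pm}(G)=(\lambda_1^{\pm})^2+\cdots+(\lambda_k^{\pm})^2 .
\]

Nikiforov \cite{Nik02} proved that $K_{r+1}$-free graphs satisfy $s_1^+\le 2(1-1/r)m$, and Bollob\'as and Nikiforov \cite{BoNi07} conjectured the same bound for $s_2^+$. The case $r=2$ was proved by Lin, Ning, and Wu \cite{LNW21}, and Nikiforov \cite{Nik21} reduced it to a short inequality for power sums. The full conjecture has now been established \cite{CLSTZ26}; see \cite{ZhYu26} for the cases of equality.

\begin{theorem}[Coutinho, Liu, Spier, Tang, Zhang]\label{tBN}
Every $K_{r+1}$-free graph $G$ with $m$ edges satisfies $s_2^+(G)\le 2(1-1/r)m$.
\end{theorem}

A third eigenvalue cannot be added in general, for $s_3^+(C_7)>7$. Elphick, Linz, and Wocjan \cite{ELW24} conjectured that $\omega$ eigenvalues can be taken in a graph of clique number $\omega$. Ando and Lin \cite{AnLi15} proved that all positive eigenvalues can be taken if the whole graph is $r$-colorable. In their result the chromatic number may be replaced by the fractional one \cite{GuSp24}, and even by the vector chromatic number \cite{CSZ24}.

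These last hypotheses are global. They do not say whether, for $k\ge3$, a large value of $s_k^+$ forces a subgraph of bounded order, as it does in Nosal's theorem. We show that it always does. For $r=2$ we find the exact answer at both ends of the spectrum:

\begin{theorem}\label{tcyc}
Let $k\ge1$, and let $G$ be a graph with $m$ edges. Suppose that $G$ is not a bipartite graph with at most $k$ positive eigenvalues.

(i) If $s_k^+(G)\ge m$, then $G$ has an odd cycle of length at most $4\lceil k/2\rceil-1$.

(ii) If $s_k^-(G)\ge m$, then $G$ has an odd cycle of length at most $4\lfloor k/2\rfloor+1$.
\end{theorem}

The excluded graphs satisfy $s_k^+=s_k^-=m$. The length in (i) is best possible for every $k$, and the length in (ii) for every $k\ge2$, even if the inequalities are strict. For $k=1$ and $k=2$, part (i) gives the theorems of Nosal and of Lin, Ning, and Wu.

Our second main result covers all $r$. Here $\alpha$ denotes the independence number and $\chi_f$ the fractional chromatic number.

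\begin{theorem}\label{tloc}
Let $k\ge1$, let $r\ge1$ be real, and set $d=\binom{k+1}{2}$. If a graph $G$ with $m$ edges satisfies
\[
\max\{s_k^+(G),\,s_k^-(G)\}>2\left(1-\frac1r\right)m,
\]
then $G$ has an induced subgraph $H$ of order at most $rd+1$ with
\[
\alpha(H)\le d\qquad\text{and}\qquad \chi_f(H)>r .
\]
In particular, for integer $r$, the graph $H$ is not $r$-colorable.
\end{theorem}

For $k=1$ the graph $H$ is complete, and we recover Nikiforov's inequality. For large $k$ we recover the theorem of Ando and Lin. For $k=2$, Theorem \ref{tBN} gives a smaller subgraph. To the best of our knowledge, the conclusion is new for every $k\ge3$. In terms of the clique number it yields the following:

\begin{corollary}\label{cperf}
Let $G$ have $m$ edges and clique number $\omega$. If $G$ has no odd antihole and no odd hole of length at most $k^2+k+1$, then $s_k^+(G)\le2(1-1/\omega)m$.
\end{corollary}

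When only $K_{r+1}$ is forbidden, the best constant can exceed $2(1-1/r)$. Our last main result shows that finding it is a finite problem. Weighted graphs, defined in Section \ref{snot}, are blow-ups whose classes may have real sizes.

\begin{theorem}\label{tfin}
Let $k,r\ge1$ be integers, and set $N=2k^2+2k+2$. Every $K_{r+1}$-free graph $G$ has an induced subgraph $H$ with fewer than $\binom{N+r}{r}$ vertices, and a weighting $\nu$ of $H$, such that $(H,\nu)$ has the same order and size as $G$, and
\[
\lambda_i^+(H,\nu)\ge\lambda_i^+(G),\qquad \lambda_i^-(H,\nu)\ge\lambda_i^-(G)\qquad(1\le i\le k).
\]
\end{theorem}

\begin{corollary}\label{calg}
For all $k\ge1$ and $r\ge2$, the suprema of
\[
s_k^{\pm}/m,\qquad \lambda_k^{\pm}/n,\qquad(\lambda_1^++\cdots+\lambda_k^+)/n
\]
over the $K_{r+1}$-free graphs of order $n$ and size $m>0$ are algebraic numbers, computable from $k$ and $r$. In particular, the conjecture of Elphick, Linz, and Wocjan is decidable for each fixed clique number.
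\end{corollary}

Reductions to finitely many classes of twins were obtained earlier for particular problems, such as the spread \cite{BRTU22} and the sum of the two largest eigenvalues \cite{KLMPT26}. Theorem \ref{tall} below gives such a reduction for any number of largest eigenvalues, with no bound on the clique number.

Section \ref{scyc} contains the proof of Theorem \ref{tcyc}. The remaining results are proved in Sections \ref{ssup}--\ref{sfin}.

\section{\label{snot}Notation and preliminary results}

For a graph $G$ we use the following notation:\medskip

- $V(G)$ and $E(G)$ are its vertex set and edge set;\medskip

- $A(G)$ is its adjacency matrix, with eigenvalues $\lambda_1(G)\ge\lambda_2(G)\ge\cdots$;\medskip

- $s^{+}(G)$ and $s^-(G)$ are the sums of the squares of all its positive and all its negative eigenvalues, so that $s^++s^-=2m$.\medskip

We use the symbols $\lambda_i^{\pm}$ and $s_k^{\pm}$ for arbitrary real symmetric matrices as well. The Frobenius norm of a matrix $M$ is denoted by $\|M\|$. Recall that $\lambda_1^+(G)\ge\lambda_1^-(G)$, and that $G$ is bipartite if and only if its spectrum is symmetric about $0$.

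A \emph{weighting} of a graph $H$ is a positive function $\nu$ on $V(H)$. The \emph{order} and the \emph{size} of the weighted graph $(H,\nu)$ are
\[
\sum_{u\in V(H)}\nu_u\qquad\text{and}\qquad\sum_{\{u,w\}\in E(H)}\nu_u\nu_w .
\]
Its \emph{eigenvalues} are those of $D^{1/2}A(H)D^{1/2}$, where $D=\operatorname{diag}(\nu_u)$. If the weights are integers, then the order, the size, and the nonzero eigenvalues of $(H,\nu)$ are those of the blow-up of $H$ in which $u$ is replaced by $\nu_u$ independent vertices.

We have $\chi_f(H)\le r$ if and only if there is a random independent set that contains each vertex of $H$ with probability exactly $1/r$. Also,
\begin{equation}
|V(H)|/\alpha(H)\le\chi_f(H)\le\chi(H).\label{frac}
\end{equation}

We need two more standard facts. The first is a form of Descartes' rule of signs: a real polynomial with at most $q+1$ nonzero coefficients, not all zero, has at most $q$ positive roots, counted with multiplicity. The second is Cauchy's interlacing theorem:

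\begin{lemma}\label{lint}
If $M$ is real symmetric and $U$ has $j$ orthonormal columns, then for $i\le j$ the $i$th largest eigenvalue of $M$ is at least the $i$th largest eigenvalue of $U^TMU$.
\end{lemma}

\section{\label{scyc}Proof of Theorem \ref{tcyc}}

Following \cite{Nik21}, we isolate an inequality for power sums. Its case $k=2$ is essentially the one used in \cite{LNW21,Nik21}.

Interpolating at the sign changes of a function is a classical device for moment problems \cite{KaSt66}. What makes it work here is that our function takes integer values, which halves the possible number of sign changes.

\begin{lemma}\label{lpow}
Let $k\ge1$, and let $a_1\ge a_2\ge\cdots$ and $b_1\ge b_2\ge\cdots$ be nonnegative sequences with finitely many nonzero terms, such that
\[
\sum_i a_i^p=\sum_i b_i^p\qquad\text{for all odd }p\text{ with }3\le p\le 2k-1 .
\]
Suppose that $a_1\ge b_1$ if $k$ is even, and that $a_1\le b_1$ if $k$ is odd. Then
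\[
a_1^2+\cdots+a_k^2<\sum_i b_i^2,
\]
unless $b_1=a_1,\ldots,b_k=a_k$ and $b_{k+1}=0$.
\end{lemma}

\begin{proof}
For $t>0$ set
\begin{align*}
f_a(t)&=|\{i\le k:a_i>t\}|, & f_b(t)&=|\{i:b_i>t\}|,\\
f(t)&=f_a(t)-f_b(t), & g(t)&=|\{i>k:a_i>t\}|.
\end{align*}
All integrals below are over $(0,\infty)$. Since $c^p=\int_0^c pt^{p-1}dt$, the hypothesis says that
\begin{equation}
\int P(t)\,(f(t)+g(t))\,dt=0\label{mom}
\end{equation}
whenever $P$ is a linear combination of $t^2,t^4,\ldots,t^{2k-2}$. The exceptional case of the lemma is $f\equiv0$. We assume that $f\not\equiv0$, and we have to prove that $\int tf(t)\,dt<0$.

Choose points
\[
0=t_0<t_1<\cdots<t_q<t_{q+1}=\infty
\]
such that the step function $f$ is alternately nonnegative and nonpositive on the intervals $J_i=(t_i,t_{i+1})$, and vanishes identically on none of them. Take each of $t_1,\ldots,t_q$ as small as possible. Call $J_i$ \emph{positive} or \emph{negative} according to the sign of $f$ on it.

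If $J_i$ is positive and $i<q$, then $f$ is positive just to the left of $t_{i+1}$ and nonpositive just to the right of it. Hence $t_{i+1}$ is one of $a_1,\ldots,a_k$. As $g$ vanishes to the right of $a_{k+1}$, we see that
\begin{equation}
g\text{ vanishes to the right of every positive interval.}\label{supp}
\end{equation}

Let $\varepsilon=1$ if $J_0$ is positive, and $\varepsilon=0$ otherwise. We claim that
\begin{equation}
q+\varepsilon\le k-1.\label{count}
\end{equation}
Let $h$ be the number of positive intervals, and pick $z_i\in J_i$ with $f(z_i)\ne0$. The functions $f_a$ and $f_b$ are nonincreasing and take integer values. So if $J_i$ is positive and $i<q$, then
\begin{equation}
f_a(z_i)\ge f_b(z_i)+1\ge f_b(z_{i+1})+1\ge f_a(z_{i+1})+2.\label{two}
\end{equation}

Suppose first that $J_q$ is negative. Then $q+\varepsilon=2h$, and (\ref{two}) gives
\[
k\ge f_a(z_0)\ge2h+f_a(z_q).
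\]
For odd $k$, inequality (\ref{count}) follows by parity. For even $k$, it follows from $f_a(z_q)\ge1$, which holds because $a_1\ge b_1>z_q$.

Suppose next that $J_q$ is positive. Then $q+\varepsilon=2h-1$, and (\ref{two}) gives
\[
k\ge2(h-1)+f_a(z_q),
\]
where $f_a(z_q)\ge f_b(z_q)+1\ge1$. For even $k$, inequality (\ref{count}) follows by parity. For odd $k$, we have $b_1\ge a_1>z_q$. Hence $f_a(z_q)\ge2$, and (\ref{count}) follows again.

Now we show that $J_0$ is negative. If it were positive, then $q\le k-2$ by (\ref{count}), so (\ref{mom}) would apply to
\[
P(t)=t^2\prod_{i=1}^q(t_i^2-t^2).
\]
But $Pf\ge0$ and $\int Pf>0$, while $Pg\ge0$ by (\ref{supp}). This contradicts (\ref{mom}).

If $q=0$, then $f\le0$ and we are done. Let $q\ge1$. Take the polynomial $Q$ of degree at most $q-1$ with $Q(t_i^2)=1/t_i$ for $i=1,\ldots,q$, and set
\[
R(t)=tQ(t^2).
\]
The polynomial $1-R$ has at most $q+1$ nonzero coefficients and vanishes at $t_1,\ldots,t_q$. By Descartes' rule these roots are simple, and there are no other positive roots. Since $R(0)=0$, the function $1-R$ is positive on $J_0$ and alternates in sign on $J_0,\ldots,J_q$. Therefore
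\begin{equation}
\int t\,(1-R(t))f(t)\,dt<0.\label{neg}
\end{equation}

The derivative $R'$ is a nonzero even polynomial of degree at most $2q-2$. By Rolle's theorem it has $q-1$ roots in $(t_1,t_q)$, and these together with their negatives are all of its roots. Thus $R$ increases from $0$ to $1$ on $J_0$. Moreover, $R>1$ on $J_1$. As $J_1$ is positive, (\ref{supp}) implies that $Rg\ge0$ everywhere.

Finally, $q\le k-1$, so (\ref{mom}) applies to $P(t)=tR(t)$. In view of (\ref{neg}),
\[
\int tf(t)\,dt=\int t\,(1-R(t))f(t)\,dt-\int tR(t)g(t)\,dt<0 .
\]
Lemma \ref{lpow} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcyc}]
For part (i), let $K=2\lceil k/2\rceil$. Assume that $s_k^+\ge m$ and that $G$ has no odd cycle of length at most $2K-1$. Then $G$ has no closed walk of odd length $p\le2K-1$, and so
\[
\sum_i(\lambda_i^+)^p=\sum_i(\lambda_i^-)^p
\]
for all these $p$. Since $K$ is even and $\lambda_1^+\ge\lambda_1^-$, Lemma \ref{lpow} applies with $K$ in place of $k$, and with $a_i=\lambda_i^+$ and $b_i=\lambda_i^-$. It gives
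\[
m\le s_k^+\le s_K^+\le s^-=2m-s^+\le 2m-s_k^+\le m .
\]
Hence equality holds throughout. From $s^+=s_k^+$ we see that $G$ has at most $k$ positive eigenvalues. From the exceptional case of the lemma we then see that its spectrum is symmetric. So $G$ is bipartite, contrary to the hypothesis.

For part (ii), let $K=2\lfloor k/2\rfloor+1$, and repeat the argument with $a_i=\lambda_i^-$ and $b_i=\lambda_i^+$. Now $K$ is odd and $a_1\le b_1$, as the lemma requires.
\end{proof}

It remains to check that the lengths are best possible. The necessary calculation is known, see \cite{ALD23}. If $n$ is odd and the cycle $C_n$ has $\ell$ positive eigenvalues, then
\[
s^+(C_n)=\sum_{|i|\le(\ell-1)/2}4\cos^2\frac{2\pi i}{n}=2\ell+\frac{2\sin(2\pi\ell/n)}{\sin(2\pi/n)} .
\]
For $n=4j-1$ we have $\ell=2j-1$, and so
\[
s_{2j-1}^+(C_n)=n-1+\sec(\pi/n)>n.
\]
For $n=4j+1$ we have $\ell=2j+1$, and so
\[
s_{2j}^-(C_n)=2n-s^+(C_n)=n-1+\sec(\pi/n)>n.
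\]
The balanced blow-ups of these cycles are examples of arbitrarily large order.

\section{\label{ssup}A result supporting the proofs of Theorems \ref{tloc} and \ref{tfin}}

Let us explain the idea first. The proofs of Tur\'an's theorem by Zykov \cite{Zyk49} and by Motzkin and Straus \cite{MoSt65} move weight between two nonadjacent vertices until the support becomes a clique. With $k$ eigenvectors, such a move destroys their orthogonality.

So we move weight within a whole independent set, in a direction that keeps the Gram matrix of the eigenvectors fixed. Such a direction exists once the set has more than $\binom{k+1}{2}$ vertices, and every sum over edges changes linearly along it. We end with a support of bounded independence number. The dimension count is that of Carath\'eodory's theorem, familiar from decompositions of the identity and from work on projection constants.

\begin{lemma}\label{lsym}
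Let $G$ be a graph, and let $\varphi:V(G)\to\mathbb R^p$ and $\psi:E(G)\to\mathbb R^q$, where $q\ge1$. Suppose that some linear functional is positive on all vectors $\varphi(u)$. For $\nu\in\mathbb R^{V(G)}$ set
\[
\Phi(\nu)=\sum_{u\in V(G)}\nu_u\varphi(u),\qquad
\Psi(\nu)=\sum_{\{u,w\}\in E(G)}\nu_u\nu_w\psi(\{u,w\}).
\]
Let $\mathbf 1$ be the all-ones vector. Then there is a nonnegative vector $\nu$ such that
\begin{equation}
\Phi(\nu)=\Phi(\mathbf 1),\qquad\Psi_i(\nu)=\Psi_i(\mathbf 1)\ \ (i<q),\qquad\Psi_q(\nu)\ge\Psi_q(\mathbf 1),\label{cond}
\end{equation}
and whose support contains no independent set of $p+q$ vertices.
\end{lemma}

\begin{proof}
Among the nonnegative vectors satisfying (\ref{cond}), choose $\nu$ with the smallest support. Assume that the support contains an independent set $S$ of $p+q$ vertices. Since $S$ spans no edge, every $\delta$ supported on $S$ satisfies
\[
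\Psi(\nu+t\delta)=\Psi(\nu)+tL(\delta),
\]
where $L$ is a linear map.

The conditions $\Phi(\delta)=0$ and $L_1(\delta)=\cdots=L_{q-1}(\delta)=0$ are $p+q-1$ homogeneous linear equations in $p+q$ unknowns. Take a nonzero solution $\delta$, and choose its sign so that $L_q(\delta)\ge0$. Then $\nu+t\delta$ satisfies (\ref{cond}) for all $t\ge0$.

Applying the positive functional to $\Phi(\delta)=0$, we find that $\delta$ has a negative entry. Take the largest $t$ for which $\nu+t\delta$ is nonnegative. This vector has smaller support than $\nu$, a contradiction.
\end{proof}

\section{\label{sloc}Proof of Theorem \ref{tloc}}

We prove a little more. Let $W$ be any real symmetric matrix indexed by $V(G)$, with $W_{uw}=0$ unless $\{u,w\}\in E(G)$, and suppose that
\begin{equation}
s:=s_k^+(W)>\left(1-\frac1r\right)\|W\|^2.\label{hyp}
\end{equation}
We shall find the subgraph $H$ under this assumption. The theorem follows by taking $W=A(G)$ or $W=-A(G)$.

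As in \cite{CSZ24}, we begin by passing to vectors. Let $j\le k$ be the number of nonzero terms among $\lambda_1^+(W),\ldots,\lambda_k^+(W)$, and let $\mathbf x_1,\ldots,\mathbf x_j$ be corresponding orthonormal eigenvectors. For each vertex $u$ set
\[
\mathbf v_u=\left(\sqrt{\lambda_1^+}\,\mathbf x_1(u),\ldots,\sqrt{\lambda_j^+}\,\mathbf x_j(u),0,\ldots,0\right)^T\in\mathbb R^k .
\]
The matrix $\Sigma=\sum_u\mathbf v_u\mathbf v_u^T$ is diagonal, with entries $\lambda_1^+,\ldots,\lambda_k^+$. Thus
\[
\|\Sigma\|^2=s=\sum_{u,w}W_{uw}\langle\mathbf v_u,\mathbf v_w\rangle .
\]
The Cauchy--Schwarz inequality and (\ref{hyp}) give
\[
2\sum_{\{u,w\}\in E(G)}\langle\mathbf v_u,\mathbf v_w\rangle^2\ge\frac{s^2}{\|W\|^2}>\left(1-\frac1r\right)\|\Sigma\|^2 .
\]

Delete the vertices with $\mathbf v_u=0$, and apply Lemma \ref{lsym} with
\[
\varphi(u)=\mathbf v_u\mathbf v_u^T,\qquad\psi(\{u,w\})=\langle\mathbf v_u,\mathbf v_w\rangle^2 .
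\]
Here $p=d$, the dimension of the space of symmetric $k\times k$ matrices, and $q=1$. The trace serves as the positive functional. We obtain an induced subgraph $F$ with $\alpha(F)\le d$ and a weighting $\nu$ of $F$ such that
\[
\sum_{u\in V(F)}\nu_u\mathbf v_u\mathbf v_u^T=\Sigma
\]
and
\begin{equation}
T:=2\sum_{\{u,w\}\in E(F)}\nu_u\nu_w\langle\mathbf v_u,\mathbf v_w\rangle^2>\left(1-\frac1r\right)\|\Sigma\|^2.\label{big}
\end{equation}

Next we show that $\chi_f(F)>r$. This step is a form of the argument in \cite{AnLi15,GuSp24}. Assume the contrary, and let $S$ be a random independent set containing each vertex of $F$ with probability $1/r$. The random matrix
\[
\Sigma_S=\sum_{u\in S}\nu_u\mathbf v_u\mathbf v_u^T
\]
has expectation $\Sigma/r$. By convexity,
\[
\frac{\|\Sigma\|^2}{r^2}\le\mathbb E\|\Sigma_S\|^2=\sum_{u,w\in V(F)}\mathbb P(u,w\in S)\,\nu_u\nu_w\langle\mathbf v_u,\mathbf v_w\rangle^2 .
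\]
The probability here is $0$ if $u$ and $w$ are adjacent, and is at most $1/r$ otherwise. Since
\[
\sum_{u,w\in V(F)}\nu_u\nu_w\langle\mathbf v_u,\mathbf v_w\rangle^2=\|\Sigma\|^2,
\]
we get
\[
\frac{\|\Sigma\|^2}{r^2}\le\frac1r\left(\|\Sigma\|^2-T\right),
\]
contradicting (\ref{big}).

If $F$ has at most $rd+1$ vertices, take $H=F$. Otherwise let $H$ be induced by any $\lfloor rd\rfloor+1$ vertices of $F$. Then $\alpha(H)\le d$, and (\ref{frac}) gives
\[
\chi_f(H)\ge\frac{\lfloor rd\rfloor+1}{d}>r .
\]
Theorem \ref{tloc} is proved.\bigskip

\begin{proof}[Proof of Corollary \ref{cperf}]
If the inequality fails, Theorem \ref{tloc} with $r=\omega$ gives an induced subgraph $H$ with $\alpha(H)\le d$ and $\chi(H)>\omega\ge\omega(H)$. So $H$ is not perfect. By the Strong Perfect Graph Theorem \cite{CRST06}, it contains an odd hole or an odd antihole. A hole of length $2i+1$ has $i$ independent vertices, so an odd hole in $H$ has length at most $2d+1=k^2+k+1$.
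\end{proof}

\section{\label{sfin}Proof of Theorem \ref{tfin}}

Let $X$ be a matrix whose columns are orthonormal eigenvectors to the nonzero terms among $\lambda_1^+(G),\ldots,\lambda_k^+(G)$. Define $Y$ likewise for $-\lambda_1^-(G),\ldots,-\lambda_k^-(G)$. Write $\mathbf x_u^T$ and $\mathbf y_u^T$ for the rows of $X$ and $Y$ indexed by $u$. Apply Lemma \ref{lsym} with
\begin{align*}
\varphi(u)&=\left(1,\ \mathbf x_u\mathbf x_u^T,\ \mathbf y_u\mathbf y_u^T\right),\\
\psi(\{u,w\})&=\left(1,\ \mathbf x_u\mathbf x_w^T+\mathbf x_w\mathbf x_u^T,\ \mathbf y_u\mathbf y_w^T+\mathbf y_w\mathbf y_u^T,\ 0\right).
\end{align*}
The last coordinate of $\psi$ is added so that all the others are preserved exactly. Since the matrices involved are symmetric,
\[
p\le1+k(k+1),\qquad q\le2+k(k+1).
\]
We obtain an induced subgraph $H$ with $\alpha(H)\le N$ and a weighting $\nu$ of $H$. The first coordinates of $\varphi$ and $\psi$ show that $(H,\nu)$ has the same order and size as $G$. As $H$ is $K_{r+1}$-free, the Erd\H os--Szekeres bound on Ramsey numbers shows that it has fewer than $\binom{N+r}{r}$ vertices.

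Let $D=\operatorname{diag}(\nu_u)$, and let $U$ be the matrix with rows $\sqrt{\nu_u}\,\mathbf x_u^T$, $u\in V(H)$. The second coordinates of $\varphi$ and $\psi$ give
\[
U^TU=X^TX=I,\qquad U^T\left(D^{1/2}A(H)D^{1/2}\right)U=X^TA(G)X .
\]
The last matrix is diagonal, and its entries are the chosen positive eigenvalues of $G$. By Lemma \ref{lint}, $\lambda_i^+(H,\nu)\ge\lambda_i^+(G)$ for $i\le k$. The same argument, applied to $Y$ and $-A(H)$, gives $\lambda_i^-(H,\nu)\ge\lambda_i^-(G)$.

Theorem \ref{tfin} is proved.\bigskip

\begin{proof}[Proof of Corollary \ref{calg}]
Fix one of the ratios. By Theorem \ref{tfin}, its supremum is at most its supremum over all weightings of the finitely many $K_{r+1}$-free graphs with fewer than $\binom{N+r}{r}$ vertices. The two suprema are equal. Indeed, the ratio is continuous in the weights and invariant under scaling them, and integer weights correspond to blow-ups, which are $K_{r+1}$-free.

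The statement that the ratio is at most $c$ for all these weightings is a first-order formula over the reals with integer coefficients. By Tarski's theorem \cite{Tar51}, it can be transformed effectively into a Boolean combination of integer polynomial inequalities in $c$. Hence the supremum, which is finite, is a computable algebraic number.

The conjecture of \cite{ELW24} for clique number $r$ is equivalent to
\[
\sup s_r^+/m\le2(1-1/r),
\]
with the supremum over $K_{r+1}$-free graphs. To see this, note that a graph of smaller clique number that violates the inequality still violates it after we take a large balanced blow-up and add a disjoint $K_r$. So the conjecture is decidable for each $r$.
\end{proof}

For the largest eigenvalues alone, the bound on the clique number can be dropped, provided that vertices are blown up into cliques.

\begin{theorem}\label{tall}
Every graph $G$ of order $n\ge k$ has an induced subgraph $H$ with fewer than $4^{(k+1)^2}$ vertices, and a weighting $\nu$ of $H$ of total weight $n$, with the following property. For $D=\operatorname{diag}(\nu_u)$ and $i\le k$, the $i$th largest eigenvalue of $D^{1/2}(A(H)+I)D^{1/2}$ is at least $\lambda_i(G)+1$.
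\end{theorem}

\begin{proof}
Let the vectors $\mathbf x_u^T$ be the rows of a matrix of orthonormal eigenvectors to $\lambda_1(G),\ldots,\lambda_k(G)$. Set $B=A(G)+I$ and
\[
M(\nu)=\sum_{u,w}B_{uw}\nu_u\nu_w\mathbf x_u\mathbf x_w^T .
\]
Choose a nonnegative $\nu$ with the smallest support such that $\sum\nu_u=n$, $\sum\nu_u\mathbf x_u\mathbf x_u^T=I$, and $M(\nu)-M(\mathbf 1)$ is positive semidefinite.

Assume that the support contains a clique or an independent set $S$ with more than $(k+1)^2$ vertices. For $\delta$ supported on $S$, write
\[
M(\nu+t\delta)=M(\nu)+tL(\delta)+t^2M(\delta),
\]
where $L(\delta)$ is symmetric and linear in $\delta$. The $(k+1)^2$ linear equations
\[
\sum\delta_u=0,\qquad\sum\delta_u\mathbf x_u=0,\qquad\sum\delta_u\mathbf x_u\mathbf x_u^T=0,\qquad L(\delta)=0
\]
have a nonzero solution $\delta$. If $S$ is a clique, then $M(\delta)=0$. If $S$ is independent, then $M(\delta)=\sum\delta_u^2\mathbf x_u\mathbf x_u^T$ is positive semidefinite. In both cases, increasing $t$ until an entry of $\nu+t\delta$ vanishes contradicts the choice of $\nu$.

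By the Erd\H os--Szekeres bound, the support has fewer than $4^{(k+1)^2}$ vertices. The inequalities for the eigenvalues follow from Lemma \ref{lint}, as in the proof of Theorem \ref{tfin}.
\end{proof}

For integer weights, the matrix in Theorem \ref{tall} has the same nonzero eigenvalues as $A(H')+I$, where $H'$ arises from $H$ by replacing each vertex $u$ with a clique of order $\nu_u$. So the proof of Corollary \ref{calg} applies. It shows that the constants $\sup\lambda_k(G)/n$, taken over all graphs and studied in \cite{Nik15}, are computable algebraic numbers as well.

\section{Concluding remarks}

We proved Theorem \ref{tloc} for arbitrary edge weights. In that generality its conclusion cannot be strengthened to a clique for any $k\ge3$ and any $r\ge2$, even if the weights are nonnegative:

\begin{proposition}
For every integer $r\ge2$ there is a nonnegative symmetric matrix $W$, supported on the edges of a $K_{r+1}$-free graph, with $s_3^+(W)>(1-1/r)\|W\|^2$.
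\end{proposition}

\begin{proof}
Let $G$ be the join of $\lfloor r/2\rfloor$ copies of $C_7$ and, if $r$ is odd, one edgeless graph of order $7$. Its clique number is $r$. Give the $j$th vertex of each cycle the vector
\[
\mathbf v_j=\left(1,\cos(2\pi j/7),\sin(2\pi j/7)\right),
\]
and give the $j$th vertex of the edgeless graph the vector $\mathbf v_j/\sqrt2$. The Gram matrix $Z$ of all these vectors is nonnegative and has rank $3$. Moreover, $\|Z\|^2=r^2\sigma/4$, where
\[
\sigma=\sum_{i,j}\langle\mathbf v_i,\mathbf v_j\rangle^2=147/2.
\]

Let $W$ agree with $Z$ on the edges of $G$ and vanish elsewhere. Since
\[
14\,(1+\cos(2\pi/7))^2>36.8>\sigma/2,
\]
each cycle contributes less than $\sigma/2$ to $\|Z\|^2-\|W\|^2$. The edgeless graph contributes $\sigma/4$. Hence $\|Z\|^2-\|W\|^2<r\sigma/4$, that is, $\|W\|^2>(1-1/r)\|Z\|^2$.

As $Z$ is positive semidefinite of rank $3$, the trace inequality for symmetric matrices and the Cauchy--Schwarz inequality give
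\[
\|W\|^2=\operatorname{tr}(WZ)\le\sqrt{s_3^+(W)}\,\|Z\|.
\]
The two inequalities together prove the assertion.
\end{proof}

We have not found the optimal order of $H$ in Theorem \ref{tloc} for $k,r\ge3$. Does $s_k^+(G)>2(1-1/r)m$ always force a subgraph of order at most $kr+1$ that is not $r$-colorable? Theorem \ref{tBN} gives this for $k\le2$, and Theorem \ref{tcyc} gives it for $r=2$, where the bound is attained for every odd $k$.

Corollary \ref{calg} does not by itself settle any case of the conjecture of Elphick, Linz, and Wocjan, because the computation it prescribes is far too large to carry out.

\begin{thebibliography}{99}

\bibitem{ALD23} A. Abiad, L. de Lima, D.N. Desai, K. Guo, L. Hogben, and J. Madrid, Positive and negative square energies of graphs, \emph{Electron. J. Linear Algebra} \textbf{39} (2023), 307--326.

\bibitem{AnLi15} T. Ando and M. Lin, Proof of a conjectured lower bound on the chromatic number of a graph, \emph{Linear Algebra Appl.} \textbf{485} (2015), 480--484.

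\bibitem{BoNi07} B. Bollob\'as and V. Nikiforov, Cliques and the spectral radius, \emph{J. Combin. Theory Ser. B} \textbf{97} (2007), 859--865.

\bibitem{BRTU22} J. Breen, A.W.N. Riasanovsky, M. Tait, and J. Urschel, Maximum spread of graphs and bipartite graphs, \emph{Commun. Amer. Math. Soc.} \textbf{2} (2022), 417--480.

\bibitem{CRST06} M. Chudnovsky, N. Robertson, P. Seymour, and R. Thomas, The strong perfect graph theorem, \emph{Ann. of Math.} \textbf{164} (2006), 51--229.

\bibitem{CLSTZ26} G. Coutinho, Y. Liu, T.J. Spier, Q. Tang, and S. Zhang, preprint on the Bollob\'as--Nikiforov conjecture (2026), as reported in \cite{ZhYu26}.

\bibitem{CSZ24} G. Coutinho, T.J. Spier, and S. Zhang, Conic programming to understand sums of squares of eigenvalues of graphs, arXiv:2411.08184.

\bibitem{ELW24} C. Elphick, W. Linz, and P. Wocjan, Two conjectured strengthenings of Tur\'an's theorem, \emph{Linear Algebra Appl.} \textbf{684} (2024), 23--36.

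\bibitem{GuSp24} K. Guo and S. Spiro, New eigenvalue bound for the fractional chromatic number, \emph{J. Graph Theory} \textbf{106} (2024), 167--181.

\bibitem{KaSt66} S. Karlin and W.J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}, Interscience, New York, 1966.

\bibitem{KLMPT26} H. Kumar, L. Liu, H. Monterde, S. Pragada, and M. Tait, Maximum spectral sum of graphs, arXiv:2604.00512.

\bibitem{LNW21} H. Lin, B. Ning, and B. Wu, Eigenvalues and triangles in graphs, \emph{Combin. Probab. Comput.} \textbf{30} (2021), 258--270.

\bibitem{MoSt65} T.S. Motzkin and E.G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} \textbf{17} (1965), 533--540.

\bibitem{Nik02} V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, \emph{Combin. Probab. Comput.} \textbf{11} (2002), 179--189.

\bibitem{Nik15} V. Nikiforov, Extrema of graph eigenvalues, \emph{Linear Algebra Appl.} \textbf{482} (2015), 158--190.

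\bibitem{Nik21} V. Nikiforov, On a theorem of Nosal, arXiv:2104.12171.

\bibitem{Nos70} E. Nosal, \emph{Eigenvalues of Graphs}, Master's thesis, University of Calgary, 1970.

\bibitem{Tar51} A. Tarski, \emph{A Decision Method for Elementary Algebra and Geometry}, 2nd ed., University of California Press, 1951.

\bibitem{ZhYu26} C. Zhang and X. Yuan, A characterization of equality in the edge-localized Bollob\'as--Nikiforov inequality, arXiv:2610.36912.

\bibitem{Zyk49} A.A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} \textbf{24} (1949), 163--188.

\end{thebibliography}

\end{document}
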